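\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\rl}{R_\ell}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{List Ramsey numbers of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the list Ramsey numbers of complete hypergraphs up to a constant factor in the exponent, simultaneously in the clique size and the number of colors. For all $s>r\ge2$ and $k\ge2$, we prove that $\rl(K_s^{(r)},k)=2^{\Theta(ks^{r-1})}$, where the implied constants depend only on $r$. This improves both the upper bound of Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o and the lower bound of Fox, He, Luo, and Xu. Even for triples and two colors, the previous bounds were $2^{\Omega(s^2)}$ and $2^{O(s^8)}$.
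\end{abstract}

\section{Introduction}

Write $K_n^{(r)}$ for the complete $r$-uniform hypergraph (\emph{$r$-graph}) on $n$ vertices. For an $r$-graph $H$, the \emph{Ramsey number} $R(H,k)$ is the least $n$ for which a monochromatic $H$ appears however the edges of $K_n^{(r)}$ are colored with $k$ colors. The central question is how this number grows when $H$ is a clique. For graphs, the answer is now known up to a constant in the exponent. After OpenAI showed that $R(K_3,k)$ is superexponential (see \cite{Steiner}), Yang and Mao \cite{YM} proved that $R(K_s,k)>k^{ks/80}$ for $s\ge3$ and $k\ge2$, while the Erd\H{o}s--Szekeres bound is $k^{ks}$. For $r\ge3$, the classical bounds of Erd\H{o}s, Hajnal, and Rado \cite{EHR} place $R(K_s^{(r)},2)$ between towers of heights $r-1$ and $r$.

We study the list version of this question, introduced by Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o \cite{ABKKS}. Suppose each edge $e$ of $K_n^{(r)}$ has a list $L(e)$ of $k$ colors. An \emph{$L$-coloring} chooses the color of every edge from its list. The \emph{list Ramsey number} $\rl(H,k)$ is the least $n$ for which the lists can be chosen so that all $L$-colorings contain a monochromatic $H$. Identical lists give $\rl(H,k)\le R(H,k)$, but for hypergraphs much better lists exist. The two main known bounds are as follows, where $\pi(H)$ denotes the Tur\'an density of $H$.

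\begin{thm}\label{thm:known}
Let $s>r\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] \textup{(Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o \cite[Theorem 4]{ABKKS})} We have
\[
\rl(K_s^{(r)},k)\le 2^{4s^{3r-1}+4ks^{r-1}\log_2s}.
\]
\item[(b)] \textup{(Fox, He, Luo, and Xu \cite[Theorem 2]{FHLX})} If the $r$-graph $H$ is not $r$-partite, then $\pi(H)>0$ and
\[
\rl(H,k)\ge\big((r-2)!/e\big)^{1/(r-1)}\,(1-\pi(H))^{-k/(r-1)}.
\]
\end{enumerate}
\end{thm}

Since $1-\pi(K_s^{(r)})$ has order $s^{-(r-1)}$, the two parts show that $\rl(K_s^{(r)},k)$ is exponential in $k$, with a base between $\Omega(s)$ and $s^{O(s^{r-1})}$. Fox, He, Luo, and Xu asked for the true base. When $k$ is fixed and $s$ grows, the gap is of a different kind: a random coloring gives the lower bound $2^{\Omega(s^{r-1})}$, while part (a) gives the upper bound $2^{O(s^{3r-1})}$. Our main result closes both gaps, and those in all intermediate ranges, up to a constant factor in the exponent.

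\begin{thm}\label{thm:main}
For every $r\ge2$ there are constants $c_r,C_r>0$ such that, for all $s>r$ and $k\ge2$,
\[
e^{c_rks^{r-1}}\le\rl(K_s^{(r)},k)\le e^{C_rks^{r-1}}.
\]
\end{thm}

In particular, $\rl(K_s^{(r)},2)=2^{\Theta(s^{r-1})}$. So for two-color list Ramsey numbers, Erd\H{o}s's random coloring gives the right order of the exponent in every uniformity. For ordinary Ramsey numbers this fails badly once $r\ge4$. Theorem~\ref{thm:main} also shows that the base of the exponential growth in $k$ is $e^{\Theta(s^{r-1})}$. It does not determine that base exactly.

The lower bound holds for a larger class of hypergraphs.

\begin{thm}\label{thm:lower}
For all $r\ge2$ and $\gamma>0$ there is an $s_0$ with the following property. Let $H$ be an $r$-graph with $s\ge s_0$ vertices and at least $\gamma\binom sr$ edges, in which any two vertices lie in a common edge. Then for all $k\ge2$,
\[
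\rl(H,k)>\exp\left(\frac{\gamma^2k}{2048r^2}\binom{s-1}{r-1}\right).
\]
\end{thm}

For $r\ge3$, almost all $r$-graphs on $s$ vertices satisfy these hypotheses with $\gamma=1/3$. They therefore also have list Ramsey number $2^{\Theta(ks^{r-1})}$.

Most of our work goes into the upper bound. The proof of Theorem~\ref{thm:known}(a) uses random lists and a union bound over hypergraph containers. We keep the idea of a union bound over compressed descriptions of the color classes, but we replace containers by real-valued approximations. The following counting statement explains where the exponent $s^{r-1}$ comes from.

For a finite set $X$, expectations of functions on $X^r$ are taken with respect to the uniform measure. We identify an $r$-graph $F$ on $X$ with its indicator function on $X^r$, which vanishes on tuples with a repeated entry. A \emph{cylinder intersection} is a set $Z_1\cap\dots\cap Z_r\subseteq X^r$, where membership in $Z_i$ does not depend on the $i$th coordinate. The \emph{cut norm} $\|h\|_\square$ is the maximum of $|\E[h\one_Z]|$ over all cylinder intersections $Z$. A $[0,1]$-valued function is an average of indicators of its level sets. Hence
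\begin{equation}\label{eq:cut}
|\E[h\phi_1\cdots\phi_r]|\le\|h\|_\square
\end{equation}
whenever each $\phi_i:X^r\to[0,1]$ does not depend on the $i$th coordinate.

\begin{prop}\label{prop:count}
Let $s>r\ge2$, and let $F$ be a $K_s^{(r)}$-free $r$-graph on $X$. If $\eta>0$ and $g:X^r\to(0,1]$ satisfy $\|F-g\|_\square\le\eta$, then
\[
\log(1/\eta)\le4s^{r-1}\big(1+\E\log(1/g)\big).
\]
\end{prop}

\begin{proof}
Put $U=\binom{2s}{r}$ and $\rho=(4U\eta)^{1/r}$. Since $U\le2s^r$, we have $\log(4U)\le4s^{r-1}$, so we may assume $\rho<1$. For $0\le j\le2s$ and $D\subseteq\binom{[j]}r$, define
\[
\tau_j(D)=\E_{z\in X^j}\prod_{e\in D}F(z_e)\prod_{e\in\binom{[j]}r\setminus D}g(z_e),\qquad \tau_j=\tau_j(\emptyset),\qquad b_j=\max_D\tau_j(D).
\]
Here $z_e$ lists the coordinates indexed by $e$ in increasing order. For $j<r$ we have $\tau_j=b_j=1$.

For $j\ge r$, consider the effect of adding one edge $e$ to $D$, and fix the variables outside $e$. The factors indexed by edges disjoint from $e$ become constants, and the expectation of their product is at most $b_{j-r}$. Every remaining factor, apart from that of $e$ itself, omits some variable of $e$. By \eqref{eq:cut}, $\tau_j(D)$ changes by at most $\eta b_{j-r}$. Therefore
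\begin{equation}\label{eq:hybrid}
|\tau_j(D)-\tau_j|\le U\eta\,b_{j-r}=\tfrac14\rho^rb_{j-r}.
\end{equation}

Choose $i\in\{0,\dots,2s\}$ to maximize $\tau_i\rho^{-i}$, and call the maximum $Q$. Induction using \eqref{eq:hybrid} gives $b_j\le2Q\rho^j$ for all $j\le2s$. If $i\ge s$, then \eqref{eq:hybrid} with $D=\binom{[i]}r$ yields $\tau_i(D)\ge Q\rho^i/2>0$. Then $F$ contains $K_i^{(r)}$, which is impossible. So $i<s$, and $Q\le\rho^{-s}$.

On the other hand, Jensen's inequality gives
\[
Q\ge\tau_{2s}\rho^{-2s}\ge e^{-U\E\log(1/g)}\rho^{-2s}.
\]
Thus $s\log(1/\rho)\le U\E\log(1/g)$, which rearranges to
\[
\log(1/\eta)\le\log(4U)+\frac{rU}{s}\E\log(1/g).
\]
Finally, $rU/s=2\binom{2s-1}{r-1}\le4s^{r-1}$.
\end{proof}

We therefore want lists that force some color class to have a very accurate approximation $g$ with $\E\log(1/g)=O(k)$. Informally, random lists from a palette of $T$ colors prevent a typical $g$ from being tiny on much more than a $k/T$ fraction of the edges. However, they also make each color available on only a $k/T$ fraction of the edges, which adds $\log(T/k)$ to $\E\log(1/g)$. With a single palette, this argument needs $T\ge ks^{r-1}$, and so it loses a logarithm when $k$ is small.

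We avoid this loss by using palettes of many sizes at once. Each color lives on its own small set of vertices. Inside that set, the edges with large palettes are rare, but they look random enough that the approximation cannot tell them from the others.

Section~\ref{sec:upper} carries out this plan, and Section~\ref{sec:lower} proves the lower bounds. In Section~\ref{sec:remarks} we also confirm a conjecture from \cite{FHLX} about families of graphs. Logarithms are natural unless a base is shown. We use the Chernoff bound in the following form: a sum of independent indicator variables with mean at least $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We begin with a form of the Frieze--Kannan weak regularity lemma \cite{FK}, proved by the iterative method of \cite{TTV}. We also require that the approximation be accurate on its own level sets, an idea known as calibration (see \cite{HKRR}).

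\begin{lem}\label{lem:reg}
Let $X$ be a finite set, let $0<\eps<1$, and let $\Theta\subseteq[0,1]$ be finite. There is a family $\cG$ of symmetric functions $X^r\to[0,1]$ with
\[
|\cG|\le\big(2^{r|X|^{r-1}+1}+2|\Theta|+1\big)^{1/\eps^2}
\]
such that, for every $r$-graph $F$ on $X$, some $g\in\cG$ satisfies
\[
\|F-g\|_\square\le\eps\qquad\text{and}\qquad\E[F\one_{g\le\theta}]\le\theta+\eps\quad\text{for all }\theta\in\Theta.
\]
\end{lem}

\begin{proof}
Start with $g=0$. A \emph{test} is either the average of $\one_Z$ over all permutations of the coordinates, for a cylinder intersection $Z$, or the function $\one_{g\le\theta}$, for $\theta\in\Theta$ and the current $g$. Every test is symmetric and takes values in $[0,1]$.

Suppose there are a test $\psi$ and a sign $\xi\in\{-1,1\}$ with $\xi\E[(F-g)\psi]>\eps$. Replace $g$ by $g+\xi\eps\psi$, truncated to $[0,1]$, and repeat. Truncation does not increase the distance to $F$, and
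\[
\E(F-g-\xi\eps\psi)^2<\E(F-g)^2-\eps^2.
\]
So the process stops after at most $\eps^{-2}$ steps. As $F-g$ is symmetric, the final $g$ has both required properties. It is determined by the sequence of signs, cylinder intersections and thresholds used. There are at most $2^{r|X|^{r-1}}$ cylinder intersections, which gives the bound on $|\cG|$.
\end{proof}

We now fix the parameters. Let $B$ be a sufficiently large constant depending only on $r$, and let $J$ be the least integer with $64^J\ge Bs^{r-1}$. Define
\begin{gather*}
\theta_j=\exp(-300rk\cdot64^j),\qquad x_j=16^j\big\lceil25\sqrt k\,\big\rceil\qquad(j\ge0),\\
\eps=\theta_{J+1},\qquad N=\lceil\eps^{-5}\rceil,\qquad q=N^{r+2},\qquad n=Nq^2.
\end{gather*}
Then $\log n=O_r(ks^{r-1})$, so it suffices to show that $\rl(K_s^{(r)},k)\le n$. Throughout this section, $o(1)$ denotes a quantity that tends to zero as $B\to\infty$, uniformly in $s$ and $k$. In particular $\eps=o(1)$. Note also that $J+1\le1/\eps$ and $\eps\le128^{-J}/2$.

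For $0\le j\le J$, put
\[
T_j=\binom{x_j}2,\qquad\beta_j=\left(x_j!\,T_j\binom{T_j}k\right)^{-1}.
\]
Since $25\cdot16^j\sqrt k\le x_j\le26\cdot16^j\sqrt k$ and $x_j\ge35$, we have
\begin{equation}\label{eq:x}
x_j(x_j-1)\ge600\cdot256^jk,
\end{equation}
and
\[
\log(1/\beta_j)\le2x_j^{3/2}+k\log(eT_j/k)\le280\cdot64^jk.
\]
It follows that
\begin{equation}\label{eq:beta}
\beta_j>2^{r+2}\theta_j\qquad\text{and}\qquad 1/x_j!\ge\beta_j\ge\eps.
\end{equation}

For each $X\subseteq[n]$, fix a family $\cG(X)$ given by Lemma~\ref{lem:reg} with this $\eps$ and $\Theta=\{\theta_0,\dots,\theta_J\}$. Let $\cA(X)$ consist of all the sets
\[
\Big\{e\in\binom Xr:g(e)\le\theta_j\Big\},\qquad g\in\cG(X),\quad0\le j\le J.
\]
If $|X|\le2N$, then
\begin{equation}\label{eq:entropy}
\log|\cA(X)|=O_r(\eps^{-2}N^{r-1})=O_r(\eps^3N^r).
\end{equation}

Let $\Omega$ be a set of size $q^r$. The colors that matter will be the two-element subsets of $\Omega$, which we call \emph{pairs}. Write
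\[
t=\binom{q^r}2,\qquad W=tN^r/r!.
\]
We will give each vertex $v\in[n]$ a set $\sigma_v\subseteq\Omega$. For an edge $e$ of $K_n^{(r)}$, a pair $f$, and $0\le j\le J$, define
\[
I(e)=\bigcap_{v\in e}\sigma_v,\qquad X_f=\{v:f\subseteq\sigma_v\},\qquad E_j=\{e:|I(e)|=x_j\}.
\]
Thus $e\subseteq X_f$ if and only if $f\subseteq I(e)$. The set $X_f$ is where the color $f$ will live, and the pairs inside $I(e)$ will form the palette of $e$.

Call a pair $f$ \emph{good} if $N/2\le|X_f|\le2N$ and
\begin{equation}\label{eq:good}
|A\cap E_j|\ge\frac{|A|-\eps N^r/r!}{12\,(x_j-2)!}\qquad\text{for all }A\in\cA(X_f)\text{ and }0\le j\le J.
\end{equation}

\begin{lem}\label{lem:sets}
The sets $\sigma_v$ can be chosen so that at least $t/2$ pairs are good and
\begin{equation}\label{eq:Ej}
|E_j|\le12\cdot2^jW/x_j!\qquad\text{for all }0\le j\le J.
\end{equation}
\end{lem}

\begin{proof}
Put each $\omega\in\Omega$ into each $\sigma_v$ independently with probability $1/q$. For every edge $e$,
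\[
\Pr[|I(e)|=x]\le\binom{q^r}xq^{-rx}\le1/x!.
\]
Since $n^r=N^rq^{2r}\le3tN^r$, this gives $\E|E_j|\le3W/x_j!$. By Markov's inequality, \eqref{eq:Ej} fails with probability at most $\sum_{j\ge0}2^{-j-2}=1/2$.

We will show that each fixed pair $f$ is good with probability $1-o(1)$. Another application of Markov's inequality then completes the proof.

The size of $X_f$ is binomial with mean $N$, so it lies between $N/2$ and $2N$ with probability $1-o(1)$. Condition on $X_f=X$ for a set $X$ of such a size. For $\omega\in\Omega\setminus f$, the sets $Y_\omega=\{v\in X:\omega\in\sigma_v\}$ are independent random subsets of $X$ of density $1/q$. The probability that one of them has more than $r$ elements is at most $q^r(2N/q)^{r+1}=o(1)$. Outside this event, every $e\in\binom Xr$ satisfies
\[
|I(e)|=2+Z(e),\qquad\text{where }Z(e)=|\{\omega\in\Omega\setminus f:Y_\omega=e\}|.
\]

Let $p=q^{-r}(1-1/q)^{|X|-r}$ and $P=\binom{|X|}rp$. With probability $P$, a given $\omega$ adds one to $Z(e)$ for a uniformly random $e$, and otherwise it adds nothing. A Bernoulli variable and a Poisson variable, both of mean $P$, can be coupled to differ with probability at most $P^2$. Apply this coupling separately to each $\omega$. Except with probability
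\[
q^rP^2\le(2N)^{2r}q^{-r}=o(1),
\]
the variables $Z(e)$ then agree with independent Poisson variables $Z'(e)$ of mean $\mu=(q^r-2)p$.

We have $1-3N/q\le\mu\le1$, and $x_j\le1/\eps\le N$ by \eqref{eq:beta}. Hence $\mu^{x_j}\ge1/2$, and so
\[
\Pr[Z'(e)=x_j-2]\ge\frac1{6\,(x_j-2)!}\ge\frac\eps6.
\]
Inequality \eqref{eq:good} is trivial when $|A|<\eps N^r/r!$. For any larger $A$, the Chernoff bound shows that at least $|A|/(12(x_j-2)!)$ edges of $A$ have $Z'(e)=x_j-2$, except with probability $\exp(-\eps^2N^r/(48\,r!))$. By \eqref{eq:entropy}, the sum of these probabilities over all $A\in\cA(X)$ and all $j$ is $o(1)$.
\end{proof}

Fix sets $\sigma_v$ as in Lemma~\ref{lem:sets}. We next choose the lists. Given a set $A_f\in\cA(X_f)$ for each good pair $f$, say that an edge $e$ is \emph{trapped} if every color $f\in L(e)$ is a good pair with $e\in A_f$.

\begin{lem}\label{lem:lists}
There is an assignment $L$ of lists of size $k$ to the edges of $K_n^{(r)}$ with the following properties.
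\begin{enumerate}
\item[(i)] A pair $f$ belongs to $L(e)$ only if $e\subseteq X_f$.
\item[(ii)] Let $0\le j\le J$, and let $A_f\in\cA(X_f)$ for each good pair $f$. If $\sum_f|A_f|\ge128^{-j}W$, then at least $\beta_jW/2$ edges are trapped.
\end{enumerate}
\end{lem}

\begin{proof}
For each $e\in E_0\cup\dots\cup E_J$, independently choose $L(e)$ to be a uniformly random set of $k$ pairs contained in $I(e)$. This is possible by \eqref{eq:x}. Give every other edge a list of $k$ colors that are not pairs. Then (i) holds.

Fix $j$ and sets $A_f$ as in (ii). For $e\in E_j$, let $d(e)$ be the number of good pairs $f$ with $e\in A_f$. These pairs all lie in $I(e)$, so $d(e)\le T_j$. Summing \eqref{eq:good} over the good pairs and using \eqref{eq:x}, we obtain
\[
\sum_{e\in E_j}d(e)\ge\frac{(128^{-j}-\eps)W}{12\,(x_j-2)!}\ge\frac{128^{-j}x_j(x_j-1)W}{24\,x_j!}\ge\frac{25\cdot2^jkW}{x_j!}.
\]
By \eqref{eq:Ej}, the edges with $d(e)<k$ contribute at most $12\cdot2^jkW/x_j!$ to this sum. Consequently, at least $W/(x_j!\,T_j)$ edges of $E_j$ have $d(e)\ge k$.

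Each of these edges is trapped with probability at least $\binom{T_j}k^{-1}$, independently of the others. So the expected number of trapped edges is at least $\beta_jW$. Fewer than $\beta_jW/2$ are trapped with probability at most $e^{-\beta_jW/8}\le e^{-\eps W/8}$.

By \eqref{eq:entropy}, there are at most
\[
(J+1)\exp\big(O_r(\eps^3tN^r)\big)=\exp\big(O_r(\eps^3W)\big)
\]
choices for $j$ and the sets $A_f$. The union bound shows that (ii) holds with positive probability.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $L$ from Lemma~\ref{lem:lists}, and suppose that some $L$-coloring contains no monochromatic $K_s^{(r)}$. For each good pair $f$, the edges of color $f$ form a $K_s^{(r)}$-free $r$-graph $F_f$ on $X_f$. Let $g_f\in\cG(X_f)$ be its approximation from Lemma~\ref{lem:reg}, and put
\[
A_{f,j}=\Big\{e\in\binom{X_f}r:g_f(e)\le\theta_j\Big\}.
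\]

Fix $j\le J$, and consider the edges trapped by the sets $A_{f,j}$. A trapped edge of color $f$ lies in $F_f\cap A_{f,j}$. By Lemma~\ref{lem:reg} and \eqref{eq:beta}, the number of trapped edges is therefore at most
\[
\sum_{f\text{ good}}|F_f\cap A_{f,j}|\le t\,(\theta_j+\eps)\frac{(2N)^r}{r!}\le2^{r+1}\theta_jW<\frac{\beta_jW}2.
\]
Lemma~\ref{lem:lists}(ii) now implies that $\sum_f|A_{f,j}|<128^{-j}W$.

Multiply this inequality by $64^j$ and sum over $j$. The total is at most $2W$, and there are at least $t/2$ good pairs. So some good pair $f$ satisfies
\begin{equation}\label{eq:tails}
\sum_{j=0}^J64^j|A_{f,j}|\le\frac{4N^r}{r!}.
\end{equation}

Let $g=\max(g_f,\eps)$, so that $\|F_f-g\|_\square\le2\eps$. Since $\eps=\theta_{J+1}$, we have the pointwise bound
\[
\log(1/g)\le300rk\Big(1+\sum_{j=0}^J64^{j+1}\one_{g_f\le\theta_j}\Big).
\]
Tuples with a repeated entry contribute at most $(2r^2/N)\log(1/\eps)\le1$ to $\E\log(1/g)$. The remaining tuples with $g_f\le\theta_j$ have measure
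\[
r!\,|A_{f,j}|/|X_f|^r\le2^rr!\,|A_{f,j}|/N^r.
\]
Hence \eqref{eq:tails} gives
\[
1+\E\log(1/g)\le2+300rk\,(1+2^{r+8})\le300rk\cdot2^{r+9}.
\]
Applying Proposition~\ref{prop:count} to $F_f$ with $\eta=2\eps$, we find that
\[
300rk\cdot Bs^{r-1}\le\log\frac1{2\eps}\le300rk\cdot2^{r+11}s^{r-1}.
\]
This is a contradiction when $B>2^{r+11}$. Thus $\rl(K_s^{(r)},k)\le n\le e^{C_rks^{r-1}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

As in \cite{FHLX}, each color receives an independent random map to a fixed small vertex set. Random maps of this kind go back to Alon and R\"odl \cite{AR}, and Wigderson \cite{Wig} used them for multicolor Ramsey numbers of cliques.

The argument in \cite{FHLX} requires every edge to be covered by some color, and this limits the base to a power of $1/(1-\pi(H))$. Wigderson's argument gives the uncovered edges colors of their own, which is not possible with arbitrary lists. We instead let an uncovered edge take a color from its list anyway. We arrange that a monochromatic copy of $H$ would need many such edges.

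\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $o(1)$ refers to $s\to\infty$, uniformly in $k$ and $H$. Let $u$ be the number of edges of $H$, and put
\[
\Delta=\binom{s-1}{r-1},\qquad\kappa=\frac u{64s\Delta},\qquad M=\big\lfloor e^{u/(32s)}\big\rfloor,\qquad n=\big\lfloor e^{\kappa ku/(32s)}\big\rfloor.
\]
Since $\binom sr=s\Delta/r$, we have $\gamma/(64r)\le\kappa\le1/(64r)$ and
\[
\frac{\kappa ku}{32s}\ge\frac{\gamma^2k\Delta}{2048r^2}.
\]
It therefore suffices to find, for any assignment $L$ of lists of size $k$ to the edges of $K_n^{(r)}$, an $L$-coloring with no monochromatic $H$.

Call an $r$-graph $G$ on $[M]$ \emph{rich} if every injection $V(H)\to[M]$ maps at least $u/4$ edges of $H$ to edges of $G$. A uniformly random $r$-graph fails to be rich with probability at most $M^se^{-u/16}\le e^{-u/32}=o(1)$. For each color $c$, independently choose a uniformly random rich $r$-graph $G_c$ and a uniformly random map $\phi_c:[n]\to[M]$.

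Say that $c$ is \emph{degenerate} on an edge $e$ if $\phi_c$ is not injective on $e$. Say that $c$ is \emph{blocked} on $e$ if it is degenerate on $e$ or $\phi_c(e)\in G_c$. We claim that, for every set $S$ of edges contained in a set of $s$ vertices,
\begin{equation}\label{eq:blocked}
\Pr[c\text{ is blocked on every edge of }S]\le e^{-\kappa|S|/2}.
\end{equation}

To prove this, assume that $S$ is nonempty. First take $G_c$ to be uniformly random, without conditioning on richness. Reveal the images of the $s$ vertices one at a time, and call a vertex \emph{repeated} if its image has appeared earlier. Whatever has happened so far, the next vertex is repeated with probability at most $s/M$.

Let $Y$ be the number of edges of $S$ with no repeated vertex. Their images are distinct $r$-sets. So, given $\phi_c$, the event in \eqref{eq:blocked} has probability at most $2^{-Y}\le e^{-\kappa Y}$. Moreover,
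\[
Y\ge|S|-\sum_{v\text{ repeated}}\deg_S(v).
\]
Every degree is at most $\Delta$, and at most $r|S|$ vertices have positive degree. Hence
\[
\E e^{-\kappa Y}\le e^{-\kappa|S|}\Big(1+\frac sMe^{\kappa\Delta}\Big)^{r|S|}.
\]
As $M=\lfloor e^{2\kappa\Delta}\rfloor$ and $\Delta\ge s-1$, we have $se^{\kappa\Delta}/M=o(1)$. Conditioning on richness multiplies the probability by at most $1+o(1)$. This proves \eqref{eq:blocked} for large $s$.

We now exclude two kinds of obstruction. The first is an edge on which all $k$ colors in its list are degenerate. Since $n^r\le e^{ku/(2048s)}\le M^{k/2}$, the expected number of such edges is at most
\[
n^r(r^2/M)^k\le(r^2/\sqrt M)^k=o(1).
\]

The second is a copy of $H$ together with a color $c$ that lies in the lists of all its edges, such that:
\begin{itemize}
\item $\phi_c$ is injective on the vertices of the copy;
\item for every edge $e$ of the copy with $\phi_c(e)\in G_c$, all colors in $L(e)$ are blocked on $e$.
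\end{itemize}
There are at most $kn^s$ choices for the copy and the color. Fix one, and condition on $G_c$ and on a map $\phi_c$ that is injective on the copy. By richness, the set $S$ of edges $e$ of the copy with $\phi_c(e)\in G_c$ has size at least $u/4$.

For $c'\ne c$, let $S_{c'}=\{e\in S:c'\in L(e)\}$. Then $\sum_{c'\ne c}|S_{c'}|=(k-1)|S|$. By \eqref{eq:blocked} and the independence of different colors, our choice is an obstruction with probability at most
\[
e^{-\kappa(k-1)u/8}\le e^{-\kappa ku/16}.
\]
The expected number of obstructions of the second kind is thus at most $ke^{-\kappa ku/32}=o(1)$.

Fix an outcome with no obstruction of either kind. Give each edge a color from its list that is not blocked on it, if there is one. Otherwise give it a color from its list that is not degenerate on it.

Suppose that a copy of $H$ is monochromatic in color $c$. Any two of its vertices lie in an edge on which $c$ is not degenerate, so $\phi_c$ is injective on the copy. An edge $e$ with $\phi_c(e)\in G_c$ receives color $c$ only if every color in its list is blocked on it. The copy is therefore an obstruction of the second kind, a contradiction.
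\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $s\ge s_0(r)$, apply Theorem~\ref{thm:lower} with $\gamma=1$ and use $\binom{s-1}{r-1}\ge(s/r)^{r-1}$. For each of the finitely many $s$ with $r<s<s_0(r)$, the clique $K_s^{(r)}$ is not $r$-partite. Theorem~\ref{thm:known}(b) and the trivial bound $\rl(K_s^{(r)},k)\ge s$ together give $\log\rl(K_s^{(r)},k)=\Omega_r(k)$ for all $k\ge2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Graphs of large chromatic number}
Let $\cH_p$ be the family of graphs that are not $p$-colorable. Define $\rl(\cH_p,k)$ by asking for a monochromatic member of this family. Fox, He, Luo, and Xu \cite{FHLX} showed that $p^k/e\le\rl(\cH_p,k)\le p^k+1$, and conjectured that the upper bound is exact. Choosing their random maps one vertex at a time proves this.

\begin{prop}
For all $p\ge2$ and $k\ge1$, we have $\rl(\cH_p,k)=p^k+1$.
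\end{prop}

\begin{proof}
Let $L$ assign lists of size $k$ to the edges of $K_{p^k}$, and let $C$ be the union of the lists. We choose vectors $z_v\in[p]^C$, one vertex at a time, so that $z_u$ and $z_v$ differ in some coordinate of $L(uv)$ whenever $u\ne v$. Each earlier vertex excludes a $p^{-k}$ fraction of the possible vectors, and there are fewer than $p^k$ earlier vertices. So a choice always exists.

Give $uv$ a color $c\in L(uv)$ with $z_u(c)\ne z_v(c)$. Then $v\mapsto z_v(c)$ is a proper $p$-coloring of the graph formed by the edges of color $c$. Hence $\rl(\cH_p,k)>p^k$.
\end{proof}

\subsection{Ordinary Ramsey numbers and the remaining constant}
The authors of \cite{ABKKS} asked whether list and ordinary Ramsey numbers of graph cliques coincide. The case $r=2$ of Theorem~\ref{thm:main}, together with the bounds on $R(K_s,k)$ quoted in the introduction, shows that
\[
\frac{\log R(K_s,k)}{\log\rl(K_s,k)}=\Theta(\log k)
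\]
uniformly in $s\ge3$ and $k\ge2$. So the two numbers differ for every $s\ge3$ once $k$ exceeds an absolute constant. Our argument does not decide the two-color case.

We have not tried to optimize $c_r$ and $C_r$, and our proofs do not show that $\lim_{k\to\infty}\rl(K_s^{(r)},k)^{1/k}$ exists. In particular, we do not improve the bounds $2$ and $4$ from \cite{FHLX,ABKKS} on the growth rate for the triangle. It would be interesting to know whether
\[
\frac{\log\rl(K_s^{(r)},k)}{ks^{r-1}}
\]
converges as $s$ and $k$ tend to infinity, and if so, to find the limit.

\end{document}
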